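# A short proof that finite bands are finitely related

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinka proved that every finite band (idempotent semigroup) is finitely related. His proof uses the classification of band varieties, the solutions of their word problems, and the previously known case of regular bands. We give a direct proof by induction on the number of elements. The only result we quote is the textbook fact that a band is a semilattice of rectangular bands.

## 1. Introduction

A finite algebra is *finitely related* if there is a finite set of relations such that its term operations are exactly the operations preserving these relations. Operations have positive arity throughout. The term operations of a semigroup are those induced by nonempty words.

**Theorem.** *Let $S$ be a band with $m$ elements, and let $K=(m+2)!+2$. An operation on $S$ is a term operation if and only if it preserves every subsemigroup of $S^K$. In particular, every finite band is finitely related.*

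**Previous results.** Davey, Jackson, Pitkethly and Szabó [1] proved that finite commutative semigroups and finite nilpotent semigroups are finitely related. Mayr [8] showed that the six-element Brandt monoid is not. Finite regular bands were shown to be finitely related by Dolinka [2] and by Mayr [8], who asked about arbitrary finite bands. Dolinka [3] answered this question affirmatively. See [5] for later work on finitely related semigroups.

To our knowledge, [3] contains the only previous proof for all finite bands. It rests on four earlier results:

- the Biryukov–Fennemore–Gerhard description of the lattice of band varieties;
- the Gerhard–Petrich solution of the word problems of these varieties [4];
- the theorem for regular bands, which is the base of an induction through the lattice;
- the term-scheme criterion of [1], together with the fact that finite relatedness depends only on the generated variety.

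The irreducible varieties and their joins are then treated by separate arguments.

**What is new.** Our proof uses none of these four results and treats all finite bands uniformly. It gives the arity $K$ directly.

The idea is as follows. Given an operation $f$ that agrees with a word on every small set of points, we build a "prefix" of $f$ by adding one new variable at a time. The subword preceding the new variable matters only in a proper quotient of $S$, so induction supplies it. An intersection argument then selects the new variable. Finally, $f$ is the product of a prefix and a suffix that both contain all the variables.

Some ingredients have precedents. Cutting a word at the first occurrence of a variable goes back to Green and Rees [6]. Dolinka [3] also inserts inductively obtained words at such cuts, and multiplies a left solution by a right solution. Steindl [10] grows a suffix one generator at a time in his algorithm for the subpower membership problem.

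## 2. Notation and a proper quotient

We use the following classical fact ([9]; see [7, Theorem 4.4.1]).

> Every band $S$ has a homomorphism $s\mapsto[s]$ onto a meet semilattice such that each fibre satisfies the identity $xyz=xz$.

We call the fibres *components* and order them as in the semilattice. By idempotence, $s\in sS$, and $t\in sS$ if and only if $st=t$. Moreover,

$$
t\in sS \ \text{ and } \ [t]=[s] \quad\Longrightarrow\quad tS=sS, \tag{1}
$$

because under these hypotheses $ts=sts=s$.

Let $X$ be a finite nonempty set of variables. The *content* of a word over $X$ is the set of variables occurring in it. A word is *full* if its content is $X$. We write $w(a)$ for the value of the word $w$ at the point $a=(a_x)_{x\in X}\in S^X$. The empty word takes the value of an adjoined identity. If $w$ is nonempty, then $[w(a)]$ is the meet of the $[a_x]$ over the content of $w$.

**Lemma.** *Let $S$ be a finite band that is not a semilattice. There is a congruence $\sim$ on $S$, different from equality, such that for all $s,t\in S$,*

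$$
szS=tzS\ \text{ for all } z\in S
\quad\Longleftrightarrow\quad
s\sim t\ \text{ and }\ sS=tS .
$$

*Proof.* Write $s\mathrel\rho t$ for the condition on the left. The relation $\rho$ is a congruence, being the kernel of the left action of $S$ on the sets $zS$. If $s\mathrel\rho t$, then taking $z=s$ gives $sS=tsS\subseteq tS$. By symmetry $sS=tS$, and hence $[s]=[t]$.

Let $D$ be minimal among the components with more than one element. Define

$$
s\sim t \quad\Longleftrightarrow\quad s\mathrel\rho t\ \text{ or }\ s,t\in D.
$$

This is an equivalence relation because $D$ is a union of $\rho$-classes, and it is not equality. If $s,t\in D$ and $z\in S$, then $sz$ and $tz$ lie in a common component, which is $D$ or lies below $D$. So they either both lie in $D$ or are equal. The same holds for $zs$ and $zt$. Thus $\sim$ is a congruence.

The forward implication of the Lemma is now clear. For the converse, it suffices to consider $s,t\in D$ with $sS=tS$. For each $z$, either $sz=tz$ or $sz,tz\in D$. In the latter case (1) gives $szS=sS=tS=tzS$. ∎

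## 3. From local words to a global word

Call $f\colon S^X\to S$ *$k$-local* if, on every set of at most $k$ points of $S^X$, it agrees with some full word.

**Proposition.** *If $S$ is a band with at most $m$ elements, then every $(m+2)!$-local operation $f\colon S^X\to S$ is induced by a full word.*

*Proof.* We use induction on $m$, for all $X$ simultaneously. Since $f$ agrees with a full word at each point,

$$
[f(a)]=\bigwedge_{x\in X}[a_x]\qquad\text{for all } a\in S^X. \tag{2}
$$

This settles the case where $S$ is a semilattice, and in particular the case $m=1$.

Otherwise, let $\sim$ be given by the Lemma. Put $T=S/{\sim}$, and denote images in $T$ by bars. Set $k=(m+2)!$ and $\ell=(m+1)!$, so that

$$
\ell\ge2,\qquad k\ge m\ell,\qquad k\ge 3(m+1). \tag{3}
$$

Since $|T|\le m-1$, every $\ell$-local operation on $T$ is induced by a full word.

Call a word $u$ a *prefix of $f$* if $u(a)f(a)=f(a)$ for all $a\in S^X$.

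**Claim.** *If $f$ has a prefix $u$ with content $C\ne X$, then it has a prefix with strictly larger content.*

The Claim implies the Proposition. Starting from the empty word, it yields a full prefix $p$. The same argument in the opposite band yields a full word $p'$ with $f(a)p'(a)=f(a)$ for all $a$. By (2), the elements $p(a)$, $f(a)$ and $p'(a)$ lie in one component, so

$$
f(a)=p(a)f(a)p'(a)=p(a)p'(a).
$$

Thus $pp'$ induces $f$.

To prove the Claim, put $Z=X\setminus C$. We find a word $q$ with content $C$, and then a variable $x\in Z$, such that $qx$ is a prefix of $f$.

**Step 1: the word $q$.** Call a word *admissible* if it is full and begins with $u$. Wherever a word $w$ agrees with $f$, so does $uw$. Hence on any $k$ points $f$ agrees with an admissible word.

The *stem* of an admissible word is the part before its first letter from $Z$. The stem begins with $u$ and has content $C$.

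For $b\in S^C$ and $z\in S$, let $(b,z)\in S^X$ be the point that equals $b$ on $C$ and is constantly $z$ on $Z$. Say that an admissible word *fits* $b$ if it agrees with $f$ at $(b,z)$ for every $z\in S$. This involves at most $m$ points.

Suppose that $w$ fits $b$ and has stem $r$. Then $f(b,z)=w(b,z)$ lies in $r(b)zS$ and in the component of $r(b)z$. So (1) gives

$$
r(b)zS=f(b,z)S\qquad\text{for all } z\in S. \tag{4}
$$

We construct a single word $q$ with content $C$ such that, for all $b\in S^C$ and $z\in S$,

$$
q(b)zS=r(b)zS\quad\text{whenever $r$ is the stem of a word fitting $b$.} \tag{5}
$$

If $C$ is empty, take $q$ to be the empty word. Otherwise define

$$
g(b)=\overline{r(b)}=r(\bar b)\in T,
$$

where $r$ is the stem of any word fitting $b$. By (4) and the Lemma, $g(b)$ does not depend on the choice of that word.

Since $k\ge m\ell$, any $\ell$ points of $S^C$ are fitted by a common word, whose stem computes $g$ at all of them. Applied to two points, this shows that $g(b)$ depends only on $\bar b$. So $g$ may be regarded as an operation $T^C\to T$, and this operation is $\ell$-local. By induction it is induced by a word $v$ with content $C$.

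Put $q=uv$. If $r$ is the stem of a word fitting $b$, then

$$
q(b)=u(b)v(b)\sim u(b)r(b)=r(b).
$$

Both $q$ and $r$ begin with $u$ and have the same content as $u$. Hence $q(b)S=u(b)S=r(b)S$ by (1). The Lemma now gives (5).

**Step 2: the variable $x$.** For $a\in S^X$, let

$$
N(a)=\{x\in Z:\ f(a)\in q(a)a_xS\}.
$$

The word $qx$ is a prefix of $f$ exactly when $x$ lies in every $N(a)$.

*Any three of the sets $N(a)$, not necessarily distinct, have a common element.* Since $k\ge3(m+1)$, there is an admissible word that agrees with $f$ at three given points and fits their restrictions to $C$. Let $r$ be its stem, and let $x\in Z$ be the letter following the stem. At each of the three points $a$, (5) gives

$$
f(a)\in r(a)a_xS=q(a)a_xS,
$$

so $x\in N(a)$.

*The family of sets $N(a)$ is closed under intersection.* Let $Y=N(a)\cap N(a')$, which is nonempty. If $N(a)=Z$, then $Y=N(a')$. Otherwise choose $y\in Z\setminus N(a)$, and define $c\in S^X$ by

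$$
c_x=\begin{cases}
a_x & \text{if } x\in C,\\
f(a) & \text{if } x\in Y,\\
a_y & \text{if } x\in Z\setminus Y.
\end{cases}
$$

We show that $N(c)=Y$. We have $q(c)=q(a)$, and $q(a)f(a)=f(a)$ because $N(a)$ is nonempty. Therefore

$$
q(c)c_xS=\begin{cases}
f(a)S & \text{if } x\in Y,\\
q(a)a_yS & \text{if } x\in Z\setminus Y.
\end{cases}
$$

The set $N(c)$ meets $N(a)\cap N(a')=Y$. Hence $f(c)\in f(a)S$, and so $Y\subseteq N(c)$.

Since $Y$ is nonempty, (2) gives $[f(c)]=[f(a)]$. Thus $f(c)S=f(a)S$ by (1). The right ideal $q(a)a_yS$ does not contain $f(a)$, by the choice of $y$, so it does not contain $f(c)$ either. This proves that $N(c)=Y$.

The sets $N(a)$ therefore form a finite family of nonempty sets that is closed under intersection. So some $x\in Z$ lies in all of them, and $qx$ is a prefix of $f$ with content $C\cup\{x\}$. This proves the Claim and the Proposition. ∎

## 4. Proof of the Theorem

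Term operations preserve all subsemigroups of all powers of $S$. Conversely, suppose that $f\colon S^X\to S$ preserves every subsemigroup of $S^K$. We may assume $m>1$.

For any points $a^1,\dots,a^K\in S^X$, the tuple $(f(a^1),\dots,f(a^K))$ lies in the subsemigroup generated by the tuples $(a^1_x,\dots,a^K_x)$, $x\in X$. In other words, on any $K$ points $f$ agrees with some nonempty word. It remains to make these words full.

In particular $f(s,\dots,s)=s$ for all $s$, so $f$ depends on at least one variable. Identify with this variable all the variables on which $f$ does not depend. The resulting operation still agrees with a word on any $K$ points, and a word inducing it also induces $f$. So we may assume that $f$ depends on every variable.

Let $A$ be a set of at most $K-2$ points. For each $x\in X$, choose two points that differ only in coordinate $x$ and at which $f$ takes different values. Let $w_x$ be a word agreeing with $f$ on $A$ and at these two points. Then $x$ occurs in $w_x$. The product of all the words $w_x$, in any order, is full, and by idempotence it agrees with $f$ on $A$.

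Hence $f$ is $(m+2)!$-local. By the Proposition, it is a term operation. ∎

**Remark.** The same proof gives the Theorem with $K=3(m+1)^h+2$, where $h$ is the largest number of non-singleton components in a chain. In the Lemma, collapse each minimal non-singleton component to a point, rather than just one of them. The components of $T$ are the images of those of $S$, so passing to $T$ decreases $h$. One can then use induction on $h$, with $k=3(m+1)^h$ and $\ell=3(m+1)^{h-1}$. These satisfy (3) when $h\ge1$, and $h=0$ is the semilattice case. We do not claim that either bound is optimal.
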